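\documentclass[12pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{\vspace{-1.5cm}\textbf{Private Languages at Small Costs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A biased sender pays to move her report away from an anchor that only she observes. \citet{B26} concludes that communication approaches full revelation as the cost $c$ vanishes, assuming that regular equilibria exist and track the separating language. I show that (i) this assumption is never satisfied, because there is no regular equilibrium when $c$ is small, and (ii) the conclusion is nevertheless true for pure-strategy perfect Bayesian equilibria, under conditions on primitives alone. It holds for any upward bias and any log-concave noise, whether or not the anchor is informative. Every family of equilibria that approaches full revelation has the same limiting reporting cost in each state. The receiver's loss is at least of order $c\log(1/c)$ in all equilibria, and this order is attained when anchors are bounded.
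\end{abstract}

\noindent\textbf{Keywords:} private languages, lying costs, burned money, equilibrium existence, full revelation.

\noindent\textbf{JEL Codes:} D82, D83, C72.

\newpage

\section{Introduction}

An appraiser knows what her own model says a property is worth. A loan officer knows the score that her checklist produces. Each can announce a different number, at a cost that grows with the discrepancy, and the audience sees only the announcement. When such costs are slight, one may ask whether they do anything for communication.

\citet{B26} gives a striking answer. With no reporting cost, the game is one of cheap talk and communication is coarse. With a small positive cost, reports can be inflated so much that the noise in the anchor hardly matters. His Proposition 4.6 and Theorem 4.7 state that the receiver's action then converges to the full-information action, while the expected reporting cost converges to that of least-cost separation. Both results concern \emph{regular} equilibria, in which the action rule is continuous and increasing and the sender's best reply is unique. Their existence is assumed. It is also assumed (Assumption 4.5) that their action rules converge, together with their derivatives, to the rule of the noiseless separating equilibrium. Whether the game has any equilibrium close to full revelation is therefore left open. This paper settles that question, with three findings.

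First, the assumption cannot be verified, because it is false. Under the conditions on primitives in Bertomeu's result, there is no regular equilibrium once the cost is small enough (Theorem~\ref{thm:none}).

Second, full revelation survives. For all small costs there are pure-strategy perfect Bayesian equilibria whose actions converge to the full-information action (Theorem~\ref{thm:main}). The game is unchanged: no cheap-talk labels are added, and every sender type optimizes exactly. The conditions on primitives are weaker than in the original result. In particular, the anchor may be independent of the state.

Third, the price and the speed of revelation can be bounded without selecting an equilibrium. Along any family that approaches full revelation, the reporting cost converges state by state to the cost of least-cost separation (Theorem~\ref{thm:cost}). No equilibrium has a receiver loss of smaller order than $c\log(1/c)$, and with bounded anchors some equilibria attain this order (Theorem~\ref{thm:rate}).

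The closest unconditional results use linear equilibria with a Gaussian, and hence unbounded, state. These are the benchmark in \citet[Section 4.4]{B26} and the model of \citet{BC26}, where small lying costs also yield full revelation. \citet{KOS07} obtain separation with a commonly known anchor and a state space unbounded above, and \citet{K09} obtains partial pooling with bounded messages. \citet{FK19} study two-dimensional types when the sender always wants a higher belief. Here the state is bounded and the sender may have an interior ideal action, as in \citet{CS82}.

The proof draws on three earlier ideas. After rescaling, a distorted report is burned money in the sense of \citet{AB00} and \citet{K07}, and the limiting outcome is that of \citet{R79}. Unused reports are deterred by a version, for each anchor, of the no-incentive-to-separate condition of \citet{CKS08}. Finally, \citet{M96} shows that signaling games with a continuum of messages can lack equilibria, because limits of finite approximations may require cheap talk. That difficulty does not arise when the sender always prefers higher actions, and the construction below passes to a continuum of messages only among actions low enough for this to be so.

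\section{The Model}

\subsection{Environment and preferences}

The state $\theta$ has a continuous, strictly positive density $f$ on $\Theta=[\underline\theta,\overline\theta]$. The sender sees $\theta$ and an anchor $b$ and makes a report $r\in\R$. The receiver sees $r$ and takes an action $a\in\R$. His payoff is $U^R(a,\theta)$ and hers is $U^S(a,\theta)-c\phi(r-b)$, where $c>0$. Let $a^R(\theta)$ be the receiver's ideal action and $A=a^R(\Theta)$.

\begin{assumption}\label{ass:pay}
The payoffs $U^R$ and $U^S$ are $C^4$. The function $U^R(\cdot,\theta)$ is strictly concave and is maximized at $a^R(\theta)$. On $A\times\Theta$, $U^i_{11}<0<U^i_{12}$ for $i=R,S$. The bias is upward: $U^S_1(a^R(\theta),\theta)>0$ for all $\theta$. The cost $\phi$ is $C^2$, with $\phi(0)=\phi'(0)=0$ and $0<\underline\kappa\le\phi''\le\overline\kappa$.
\end{assumption}

This assumption is maintained throughout. I consider two classes of anchors.

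\begin{assumption}[Additive anchors]\label{ass:add}
The anchor is $b=b_0(\theta)+\sigma x$, where $b_0$ is continuous, $\sigma>0$, and $x$ is independent of $\theta$ with a strictly positive log-concave density $h$ on $\R$.
\end{assumption}

\begin{assumption}[Bounded anchors]\label{ass:bdd}
The anchor lies in a compact interval $B$, and its conditional density is continuous and strictly positive on $\Theta\times B$.
\end{assumption}

The conditions on primitives in Bertomeu's small-cost result (his Assumption 4.4) imply Assumptions~\ref{ass:pay} and~\ref{ass:add}, with $b_0$ strictly increasing.

\subsection{Strategy and equilibrium}

An \emph{equilibrium} is a pure-strategy perfect Bayesian equilibrium. It has a measurable report rule $R(\theta,b)$ and an action rule $a(r)$. Every type $(\theta,b)$ chooses an optimal report in $\R$. After every report the receiver best responds to a belief on $\Theta$, and these beliefs form a conditional distribution of $\theta$ given the report. All actions therefore lie in $A$. The receiver's loss is
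\[
L=\E\big[U^R(a^R(\theta),\theta)-U^R(a(R(\theta,b)),\theta)\big].
\]
A family of equilibria $(R_c,a_c)$ is \emph{asymptotically revealing} if $a_c(R_c(\theta,b))\to a^R(\theta)$ in probability as $c\downarrow0$. Equivalently, its loss tends to zero.

A \emph{regular} equilibrium \citep[Definition 2.3]{B26} has a continuous, strictly increasing and piecewise smooth action rule, a unique best reply for each sender type, and strict second-order conditions.

\section{The Low Cost Limit}

\subsection{Regular equilibria}

\begin{theorem}\label{thm:none}
Suppose Assumption~\ref{ass:add} holds with $b_0$ strictly increasing. For all sufficiently small $c$, no equilibrium has both a continuous nondecreasing action rule and a unique best reply for every sender type. In particular, there is no regular equilibrium.
\end{theorem}

The tension is visible at the bottom of the separating language. There the action is roughly quadratic in the report, with just enough curvature to offset the reporting cost in the lowest state. A sender in a higher state values the action more. Her payoff is then locally convex, so she skips those reports whatever her anchor. Regularity does not allow this, since it forces every state to use every report. The proof shows more generally that regular equilibria would have to converge to babbling, and that babbling is inconsistent with the information in very low anchors.

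\subsection{Full revelation}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:add}, there are $\bar c>0$ and equilibria $(R_c,a_c)$, one for each $c\in(0,\bar c)$, such that $a_c(R_c(\theta,b))\to a^R(\theta)$ in probability as $c\downarrow0$.
\end{theorem}

Almost all senders use a finite menu of reports, spread over a range of order $c^{-1/2}$, whose costs sort the states into short intervals. The difficulty comes from the rare senders whose anchors lie far from this menu. Unused reports are attributed to the lowest state. But when the bias is small, the lowest action is not a severe punishment, and a sender in a low state will take it unless some report near her anchor earns a moderately low action. Such reports must be available along the whole line, and each must satisfy Bayes' rule.

The thin tails of the noise make this possible. Among the senders who use a distant report, those with the least extreme anchors are overwhelmingly the most likely. A slight adjustment of the report, or of the action it earns, decides whether these senders have high or low states. A fixed-point argument then balances all beliefs at once.

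The argument never uses the information in the anchor. It also applies when the noise vanishes in place of the cost, which gives the revelation limit of \citet[Theorem 4.12]{B26} for equilibria as defined above, with no tracking assumption.

\begin{corollary}\label{cor:sigma}
Fix $c>0$ and let Assumption~\ref{ass:add} hold with $b_0$ constant. For all small $\sigma$ there are equilibria whose actions converge in probability to $a^R(\theta)$ as $\sigma\downarrow0$.
\end{corollary}

\section{The Price and Speed of Revelation}

The cost of least-cost separation in state $\theta$ is
\[
\Gamma(\theta)=\int_{\underline\theta}^{\theta}U^S_1(a^R(t),t)\,(a^R)'(t)\,dt .
\]

\begin{theorem}\label{thm:cost}
Under Assumption~\ref{ass:add} or~\ref{ass:bdd}, every asymptotically revealing family of equilibria satisfies
\[
\E\big|c\phi(R_c(\theta,b)-b)-\Gamma(\theta)\big|\to0 .
\]
In particular, the expected reporting cost converges to $\E[\Gamma(\theta)]$.
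\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:cost} together establish both conclusions of the small-cost limit on a compact state space. They also show that no other way of organizing reports can make revelation cheaper for the sender.

\begin{theorem}\label{thm:rate}
There is a constant $C$, depending only on the primitives, such that for all sufficiently small $c$:
\begin{enumerate}[label=(\roman*)]
\item under Assumption~\ref{ass:add} or~\ref{ass:bdd}, every equilibrium has $L\ge C^{-1}c\log(1/c)$;
\item under Assumption~\ref{ass:bdd}, some equilibrium has $L\le Cc\log(1/c)$.
\end{enumerate}
\end{theorem}

The logarithm comes from low states, in which reports are inflated least and so filter the least noise. Near state $\theta$ the squared error in the action is of order $c/(\theta-\underline\theta)$, and each doubling of the distance from $\underline\theta$ adds about the same amount to the loss. I do not prove a matching upper bound for unbounded anchors.

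\section{Conclusion}

A small cost of departing from a private anchor is enough to bring communication close to full revelation. With a bounded state, however, the language that achieves this cannot be regular. The existence result does not say that all equilibria are informative, and I have not subjected its off-path beliefs to a refinement. Which refinements select the revealing limit, and whether the order $c\log(1/c)$ is attainable with unbounded noise, remain open questions.

\section*{Appendix}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\noindent\emph{Normalization.} The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants independent of $c$. Take $\Theta=[0,1]$ and put
\[
\eps=\sqrt c,\qquad s=\eps r,\qquad \beta=\eps b,\qquad \Phi(s)=c\phi(s/\eps).
\]
From now on $s$ is the report and $\beta$ the anchor. Since $\underline\kappa\le\Phi''\le\overline\kappa$, every sequence $c\to0$ has a subsequence along which $\Phi$ converges in $C^1$ on compact sets. The derivative of the limit has slopes in $[\underline\kappa,\overline\kappa]$. For $x\ge0$ define $\rho(x),\lambda(x)\ge0$ by $\Phi(\rho(x))=\Phi(-\lambda(x))=x$. Both functions are strictly concave and $\asymp\sqrt x$, with derivatives $\asymp x^{-1/2}$.

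Name each action by the state $y\in[0,1]$ in which it is ideal for the receiver, and let
\[
V(y,\theta)=U^S(a^R(y),\theta)-U^S(a^R(0),\theta),\quad w(y)=V(y,0),\quad g(y,\theta)=U^R_1(a^R(y),\theta).
\]
Then
\begin{equation}\label{eq:basic}
V(0,\theta)=0,\qquad V_{12}\asymp1,\qquad V_1(y,\theta)\asymp1\ \text{ for }\theta\ge y,\qquad \frac{g(y,\theta)}{\theta-y}\asymp1 .
\end{equation}
Let $\hat y=\max\{y:w(y)\ge0\}>0$. Strict concavity of $U^S$ gives $w(y)\gtrsim\min\{y,\hat y-y\}$ on $[0,\hat y]$.

A \emph{message} is a pair $m=(y,s)$. Its value to type $(\theta,\beta)$ is $v_m(\theta,\beta)=V(y,\theta)-\Phi(s-\beta)$, which is nondecreasing in $\theta$. For two messages,
\begin{equation}\label{eq:sc}
v_m-v_{m'}\text{ is strictly increasing in $\theta$ if $y>y'$, and in $\beta$ if $s>s'$.}
\end{equation}
Hence distinct messages tie only on a null set. Write $(Y,S)$ for the chosen message, so that $L\asymp\E(Y-\theta)^2$. In any equilibrium $|S-\beta|\lesssim1$, because reporting the anchor is free.

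Under Assumption~\ref{ass:add}, the slope of $\log h$ is bounded away from zero in both tails, and $b_0$ is bounded. So there is $\gamma>0$ such that, for each $\eta>0$ and all small $\eps$, the conditional density of $\beta$ satisfies
\begin{equation}\label{eq:tail}
q_\eps(\beta'\mid\theta')\le e^{-\gamma(\beta'-\beta)/\eps}\,q_\eps(\beta\mid\theta)
\qquad\text{for all $\theta,\theta'$ and }\eta\le\beta\le\beta'-\eta .
\end{equation}
The mirror image holds for negative anchors.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:none}}]
Suppose such equilibria exist along $c_n\to0$, with action rules $y_n(\cdot)$ and best replies $S_n(\theta,\beta)$.

\step{The limit game.} By uniqueness, Berge's theorem and \eqref{eq:sc}, $S_n$ is continuous and nondecreasing in each argument. As $S_n-\beta$ is bounded, each report is chosen in each state at some anchor. For $\theta=1$ this gives $V(y_n(s'),1)-V(y_n(s),1)\lesssim|s'-s|$ whenever $|s'-s|\le1$. By \eqref{eq:basic}, the $y_n$ are uniformly Lipschitz. Pass to a subsequence along which $\Phi$ converges and $y_n\to y$ locally uniformly. Limits of optimal reports are optimal against $y(\cdot)$. Thus, in the limit too, each report is optimal in each state at some anchor.

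If $y$ is differentiable at $s$, that anchor must be
\[
\beta_s(\theta)=s-(\Phi')^{-1}\big(V_1(y(s),\theta)\,y'(s)\big).
\]
The event $E_n=\{S_n\le s\}$ has the form $\{\beta\le\bar\beta_n(\theta)\}$, where $\bar\beta_n$ is nonincreasing and $S_n(\theta,\bar\beta_n(\theta))=s$. Uniqueness of the limiting anchor implies that $\bar\beta_n\to\beta_s$ uniformly. Receiver optimality gives
\begin{equation}\label{eq:bayesE}
\E[g(Y_n,\theta)\mid E_n]=0 .
\end{equation}

\step{The limit rule is constant on negative reports.} Suppose $s<0$ and $y'(s)>0$. Then $y(s)>0$ and $\beta_s$ is strictly decreasing.

Assume first that $\beta_s(0)>0$. Then $E_n$ converges to $\{\beta_s(\theta)>0\}$, which has positive probability. For fixed $(\theta,b)$ in this set, each limit point $s'$ of $S_n$ is negative and optimal for $(\theta,0)$. This forces $y(s')>\theta$, since otherwise a slightly higher report would be cheaper and would earn a weakly better action. Hence $\limsup g(Y_n,\theta)<0$ on this set, and Fatou's lemma contradicts \eqref{eq:bayesE}.

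Assume next that $\beta^*=\beta_s(0)\le0$. Outside any given neighborhood of $(0,\beta^*)$, the anchors in $E_n$ are eventually below $\beta^*-3\eta$ for some $\eta>0$. On the other hand, $E_n$ eventually contains a fixed rectangle with anchors in $[\beta^*-2\eta,\beta^*-\eta]$. By \eqref{eq:tail}, conditional on $E_n$ the type converges in probability to $(0,\beta^*)$. Then \eqref{eq:bayesE} gives $\E[Y_n\mid E_n]\to0$. So type $(0,\beta^*)$ has an optimal report $s'$ with $y(s')=0$.

In every state, $s'$ is a local minimum of $V(y(\cdot),\theta)$, so it can be optimal only at the anchor $s'$. Thus $\beta^*=s'$, and $s'$ is also optimal for $(1,\beta^*)$. But $(0,\beta^*)$ is indifferent between $s'$ and $s$, and $y(s)>y(s')$. By \eqref{eq:sc}, $(1,\beta^*)$ strictly prefers $s$, a contradiction.

Since $y$ is Lipschitz, it equals a constant $y^0$ on $(-\infty,0]$.

\step{Babbling is impossible.} Now $\beta_s\equiv s$ for $s<0$. Letting $s\uparrow0$, report $0$ is optimal at anchor $0$ in all states, including $\theta=1$. By \eqref{eq:sc}, no state $\theta<1$ has an optimal action above $y^0$ at that anchor. Hence $Y_n\to y^0$ in probability, so $\E[g(y^0,\theta)]=0$ and $0<y^0<1$.

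Take $s=-1$. By \eqref{eq:tail}, $\beta\to-1$ conditional on $E_n$, and so $Y_n\to y^0$ conditional on $E_n$. With $P_n(\theta)=\Pr(E_n\mid\theta)/\Pr(E_n)$, \eqref{eq:bayesE} yields $\E[g(y^0,\theta)P_n(\theta)]\to0$. Now $\Pr(E_n\mid\theta)$ is the distribution function of $x$ evaluated at $(\bar\beta_n(\theta)/\eps_n-b_0(\theta))/\sigma$. This point tends to $-\infty$ uniformly, and $\bar\beta_n$ is nonincreasing. Log-concavity therefore gives, for some $\gamma'>0$ and all large $n$,
\[
P_n(\theta')\le e^{-\gamma'(b_0(\theta')-b_0(\theta))}P_n(\theta)\qquad(\theta<\theta').
\]
Consequently
\begin{align*}
\E[g(y^0,\theta)P_n(\theta)]&=\E\big[g(y^0,\theta)(P_n(\theta)-P_n(y^0))\big]\\
&\le-\E\Big[|g(y^0,\theta)|\big(1-e^{-\gamma'|b_0(\theta)-b_0(y^0)|}\big)P_n(\theta)\Big].
\end{align*}
As $P_n$ is nonincreasing with mean one, $\E[P_n(\theta);\theta\le y^0/2]\ge\Pr(\theta\le y^0/2)$. The right side is thus bounded away from zero, a contradiction.
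\end{proof}

The proof of Theorem~\ref{thm:main} uses three lemmas. A \emph{menu} is a nonempty closed set of messages, and $u=\max_m v_m$ is its value. The function $u$ is locally Lipschitz. Where it is differentiable, an optimal message satisfies $\nabla u=(V_2(y,\theta),\Phi'(s-\beta))$ and is therefore unique. The \emph{cell} of a message is the set of types for which it is optimal, and its \emph{excess} is $\E[g(y,\theta);\text{cell}]$.

\begin{lemma}\label{lem:menu}
Suppose a menu has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $u(0,\beta)\ge0$ at every possible anchor.
\item $\E[g(Y,\theta)\psi(Y,S)]=0$ for all bounded continuous $\psi$.
\item If it contains $(y,s)$ and $(y',s)$ with $y<y'$, then either $y>0$ and $V(y',y)>V(y,y)$, or $y=0$ and $w(y')\ge0$.
\end{enumerate}
Then $(Y,S)$ is almost surely the outcome of an equilibrium.
\end{lemma}

\begin{proof}
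Consider a pair as in (iii) with $y>0$. There is $\eta>0$ such that no state $\theta\ge y-\eta$ chooses a message close to $(y,s)$, since $(y',s)$ is better. By (ii), $(y,s)$ is not in the support of $(Y,S)$. Replace the menu by this support. This leaves $u$ unchanged almost everywhere, and hence for every type by continuity.

Let $y(s)$ be the highest action paired with $s$, or $0$ if there is none. The only messages thereby discarded have the form $(0,s)$, and every type weakly prefers $(y(s),s)$ to them. Reports outside the menu have value at most $0\le u$. So every type attains $u$ and can do no better; let her send her lowest optimal report. By (ii), $\E[g(y(S),\theta)\mid S]=0$ almost surely. Take conditional distributions as beliefs. On the null set of reports where they do not make $y(s)$ optimal, use the point mass at $y(s)$.
\end{proof}

A \emph{design} is a countable collection of \emph{slots}. Slot $i$ has a control $t_i\in[0,1]$ and holds a message $m_i(t)$ that depends continuously on finitely many controls. Only finitely many slots can have reports in any given bounded interval.

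\begin{lemma}\label{lem:fix}
Suppose that, for all $t$ and $i$, the excess of $m_i(t)$ is nonnegative if $t_i=0$ and nonpositive if $t_i=1$. Suppose also that $m_j(t)=m_i(t)$ and $t_i\in\{0,1\}$ imply $t_j=t_i$. Then for some $t$ every message has zero excess.
\end{lemma}

\begin{proof}
Assign types to optimal slots, allowing randomization, and let $e_i$ be the integral of $g(y_i,\theta)$ over the types assigned to slot $i$. The set $\mathcal E(t)$ of resulting vectors is nonempty, convex and uniformly bounded. Its graph is closed in the product topology, because assignments are weak$^*$ compact and a slot that is strictly suboptimal for a type remains so at nearby controls. The theorem of \citet{F52} and \citet{G52} says that a correspondence from a compact convex subset of a locally convex space to itself, with closed graph and nonempty convex values, has a fixed point. It gives $(t,e)$ with $e\in\mathcal E(t)$ and $t_i\in\arg\max_{\tau\in[0,1]}\tau e_i$ for all $i$.

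The excess of a message is the sum of $e_i$ over the slots that hold it. If their controls are interior, each term is zero. If their controls are all $0$, each term is nonpositive while the sum is nonnegative. The case of controls equal to $1$ is symmetric.
\end{proof}

Say that the cell of $(y,s)$ \emph{opens above} $y$, with margin $\eta$, if for some $\beta^*$ it contains a disc of radius $\eta$ on which $\theta\ge y+\eta$ and $\eta\le\beta\le\beta^*$, while all its points with $\theta\le y$ have $\beta\ge\beta^*+\eta$. Define \emph{opens below} by reversing the roles of high and low states.

\begin{lemma}\label{lem:open}
Under Assumption~\ref{ass:add}, for each $\eta>0$ and all small $\eps$, every cell that opens above its action with margin $\eta$ has positive excess. Every cell that opens below its action with margin $\eta$ has negative excess.
\end{lemma}

\begin{proof}
The disc contributes $\gtrsim\eta\Pr(\text{disc})$ with the stated sign. Contributions of the other sign are $\lesssim\Pr(\beta\ge\beta^*+\eta)$. By \eqref{eq:tail}, the latter is $o(\Pr(\text{disc}))$, uniformly in $\beta^*$.
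\end{proof}

If $w(y)\ge0$, the \emph{cover} of $m=(y,s)$ is the interval
\[
\{\beta:v_m(0,\beta)\ge0\}=\big[s-\rho(w(y)),\ s+\lambda(w(y))\big].
\]
Property (i) of Lemma~\ref{lem:menu} says that every anchor lies in some cover. Among small actions $w$ is increasing, so a message is determined by its cover. For two messages with small actions,
\begin{equation}\label{eq:nest}
\text{cover}(m)\subseteq\text{cover}(m')\quad\Longrightarrow\quad v_{m'}\ge v_m\ \text{ on }\Theta\times\text{cover}(m').
\end{equation}
Indeed, at $\theta=0$ the difference is monotone in $\beta$ and nonnegative at both ends of the smaller cover. On the rest of the larger cover, $v_m<0\le v_{m'}$. The difference is nondecreasing in $\theta$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Fix a sequence $c\to0$ along which $\Phi$ converges, and a large integer $N$. It suffices to construct equilibria, for all late terms, with $\Pr(|Y-\theta|>1/N)\to0$. A subsequence argument then shows that equilibria exist for all small $c$ and that the infimum of their losses tends to zero.

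I first lay out \emph{nominal} messages using the limiting $\Phi$. The design has a finite \emph{core} and, on each side of it, an infinite sequence of stages. Each stage consists of a \emph{bridge}, a \emph{relay} and a \emph{ladder}. The relay covers a long interval of anchors with nearly constant actions. Since these actions may drift, the ladder and the next bridge serve to reset them. Only the right side is described; the left side is built in the same way after reflecting reports and anchors.

\step{The core.} Let $\theta_j=j/N$, and let $\bar y_j$ solve $\int_{\theta_{j-1}}^{\theta_j}g(\bar y_j,\theta)f(\theta)\,d\theta=0$. By \eqref{eq:basic}, $\bar y_j\asymp\theta_j$. As its control rises, slot $j$ moves its action $y_j$ upward through a short interval centered at $\bar y_j$. Its report is
\begin{equation}\label{eq:core}
s_j=\rho(\pi_j),\qquad \pi_{j+1}=\pi_j+V(y_{j+1},\theta_j)-V(y_j,\theta_j),
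\end{equation}
where $0<\pi_1<N^{-2}$. For large $N$, $\pi_{j+1}-\pi_j\asymp y_{j+1}-y_j$. At anchor zero, message $j$ is the best core message exactly on $[\theta_{j-1},\theta_j]$. The nominal core has $y_j=\bar y_j$.

For large $N$, the interiors of the nominal covers form an interval that contains $0$ and every $s_j$ with $w(\bar y_j)\ge0$. To see this, fix a small $\tau>0$. The first cover has $0$ in its interior because $\pi_1<w(\bar y_1)$. If $\bar y_{j+1}\le\hat y-\tau$, then $w(\bar y_j)\gtrsim\tau\theta_j$, and convexity gives
\[
\Phi(s_{j+1}-s_j)\le\pi_{j+1}-\pi_j=w(\bar y_{j+1})-w(\bar y_j)+O(\theta_j/N)<w(\bar y_{j+1}).
\]
So $s_j$ is interior to the next cover. The last of these covers extends a distance $\gtrsim\sqrt\tau$ past its report. The remaining reports with $w(\bar y_j)\ge0$ are within $O(\tau+1/N)$ of that report, which proves the claim.

By strict concavity of $\rho$, the distance between any two nominal reports is strictly decreasing in $\pi_1$. Choose $\pi_1$ so that no nominal report is an endpoint of another message's cover.

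\step{Parameters.} Put $z_0=1$. If $w(z_{k-1})<0$, there is a unique $z^-\in(0,z_{k-1})$ with $V(z_{k-1},z^-)=0$, and $z_{k-1}-z^-\gtrsim1$ by \eqref{eq:basic}. Choose $z_k\ne\hat y$ strictly between $z^-$ and $(z^-+z_{k-1})/2$. This process stops, and gives $z_0>\dots>z_K$ with
\[
V(z_{k-1},z_k)>0,\qquad w(z_k)<0\ \text{ for }k<K.
\]
Either $w(z_K)>0$, or $K=0$ and $w(1)=0$.

Next take $p>0$ small. From here on, constants may depend on the core and on the $z_k$, but not on $p$. Let $p'=p-p^2$, and let $\Lambda\asymp\sqrt p$ be the length of a cover with action $p'$. Fix $D\ge1$ such that a message has value below $-1$ whenever its report is at least $D$ from the anchor.

\step{Bridges.} A bridge has junctions $\ell_0<\dots<\ell_I$, spaced $\Lambda$ apart, whose position is fixed below. In each block $[\ell_i,\ell_{i+1}]$ take a finite grid of mesh at most $1/n$. Each grid point $x$ has a slot, called a \emph{filler}. At control $t$ it holds the message with cover
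\[
\big[x-t(x-\ell_i),\ x+t(\ell_{i+1}-x)\big].
\]
Thus a filler always covers $x$. Its action is $0$ at $t=0$, and at $t=1$ all fillers in the block hold the same message, of nominal action $p'$. One more slot, the \emph{leader}, has action $p$ and a cover that starts at $\ell_I-t\Lambda$.

\step{Relays.} A relay is a finite sequence of messages with increasing reports, beginning with the leader. The reports divide the interval from the leader's report to $r^\circ=\ell_I+2\rho(w(p))$ into a fixed number of equal steps. They then follow a fixed grid up to a last report $r^\dagger$. All steps are at most $\Delta$. A relay slot after the leader has the action of its predecessor plus $(1-2t)\xi$, where $t$ is its own control and $\xi>0$ is small. All nominal relay actions equal $p$.

\step{Ladders.} Let $G(y,\theta)=V(y,\theta)-V(p,\theta)$. The ladder has nominal \emph{rungs} $(z_k,\zeta_k)$ for $0\le k\le K$. Put $\zeta_0$ at distance $2D$ to the right of the larger of $r^\circ$ and the highest nominal core report. Set $\beta_0=\zeta_0-\rho(G(1,1))$ and, for $k\ge1$,
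\[
\beta_k=\zeta_{k-1}+\lambda(G(z_{k-1},z_k)),\qquad \zeta_k=\beta_k+\rho(G(z_k,z_k)).
\]
Then $\beta_0<\zeta_0<\beta_1<\dots<\zeta_K$. At type $(z_k,\beta_k)$, rung $k$ has value $V(p,z_k)$, and so does rung $k-1$ if $k\ge1$. All other rungs are strictly worse there. This holds because the value of rung $j$ minus that of rung $j-1$ vanishes at $(z_j,\beta_j)$, decreases in $\theta$ and increases in $\beta$.

The reports of the rungs are fixed. As its control rises, rung $k$ moves its action upward through $[z_k-\delta_k,z_k+\delta_k]\cap[0,1]$.

\step{Joining the stages.} For the first bridge, let $H$ be the nominal core. For a later bridge, let $H$ consist of the nominal relay and ladder of the preceding stage. Write $u_H$ for the value of $H$. I choose $r^\dagger$ and the junctions so that the covers of $H$ reach $\ell_0$ without a gap and the following hold, for some core or ladder message $O\in H$ and some $\mu>0$ independent of $p$:
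\begin{enumerate}[label=(\alph*)]
\item $u_H(0,\beta)\le0$ for $\beta\ge\ell_0$;
\item $v_O(p,\ell_i)\ge\mu p$ for $i<I$;
\item $u_H(p,\beta)\le-\mu p$ for $\beta\ge\ell_I$;
\item $v_m(p,\beta)\le w(p)-\mu p$ for each core or ladder message $m$ and each $\beta$ between the first and last reports of a relay.
\end{enumerate}
Core and ladder messages with $w<0$ satisfy the upper bounds when $p$ is small. Note also that the first report of a relay is at least $\ell_{I-1}+\rho(w(p))$.

For the first bridge, take $I=1$, let $\ell_0$ be the right end of the core's covers, and let $O$ be a message whose cover ends there. For a later bridge with $w(z_K)>0$, take $I=1$, let $O$ be rung $K$, and let $\ell_0$ be the right end of its cover. End the preceding relay at distance $\lambda(w(p))/2$ to the left of that cover. In both cases $v_O(0,\ell_0)=0$, which gives (b), and (a) is immediate. A core or ladder message with $w>0$ has $v_m(p,\beta)\lesssim-\sqrt p$ when $\beta$ is at distance $\gtrsim\sqrt p$ from its cover. A core message with $w=0$ lies a fixed distance to the left of $\ell_0$. These facts give (c) and (d).

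It remains to join the stages when $K=0$ and $w(1)=0$. Let $O$ be the only rung and measure positions from $\zeta_0$. Put $X=V(1,p)$ and $W=w(p)$, so that $v_O(p,\beta)=X-\Phi(-\beta)$. End the preceding relay at $r^\dagger=\ell_0-\lambda(W)$. Its covers then end at $\ell_0$, which gives (a), and also (c) for the relay messages. There are two cases for $O$.

If $V_2(1,0)\le w'(0)$, then $X\le W+O(p^2)$. Take $I=1$ and $\ell_0=\lambda(X)/2$. Convexity gives (b), and $\ell_1-\lambda(X)\gtrsim\sqrt p$ gives (c). The old relay ends a distance $\gtrsim\sqrt p$ to the left of $\zeta_0$ and the new one starts a distance $\gtrsim\sqrt p$ to its right, which gives (d).

If $V_2(1,0)>w'(0)$, then $X-W\asymp p$. I require
\[
\ell_0\in\big(-\rho(X),\ \lambda(W)-\rho(X-W)\big),\qquad
\ell_{I-1}\in\big(\lambda(X-W)-\rho(W),\ \lambda(X)\big),
\]
each at distance $\gtrsim\sqrt p$ from the endpoints. Subtracting points of the first interval from points of the second gives an interval with right endpoint $\rho(X)+\lambda(X)\asymp\sqrt p$, whose length exceeds $\Lambda$ by an amount $\gtrsim\sqrt p$. It contains a nonnegative multiple of $\Lambda$ with slack $\gtrsim\sqrt p$, so the requirement can be met. It implies (b) and (d). It also implies (c), because $\Lambda=\rho(W)+\lambda(W)-O(p^{3/2})$ and $\lambda(X-W)+\lambda(W)\ge\lambda(X)$.

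In all cases $r^\dagger-\beta_K\gtrsim1$, because $V(z_K,z_K)>w(z_K)$.

\step{Order of choices.} Having fixed $p$, move all junctions left by $p^3$, so that each bridge overlaps the covers before it. Then choose, in order,
\[
\delta_K,\ \delta_{K-1},\ \dots,\ \delta_0,\quad \Delta,\quad \text{the relay grids},\quad \xi,\quad\text{the ranges of the core actions}.
\]
Each number is taken sufficiently small given the earlier choices, and the grids avoid all nominal core and ladder reports. Finally take $n$ large and $c$ small. The covers of fillers and leaders, and the reports in \eqref{eq:core}, are computed with the actual $\Phi$.

For all controls, (a)--(d) then hold up to errors $O(p^3)$. Every anchor outside the blocks is covered, as is every grid point in a block. Hence
\begin{equation}\label{eq:approx}
u\ge-O(1/n)\ge-p^3 .
\end{equation}

I now check the signs required by Lemma~\ref{lem:fix}. A message not mentioned in a comparison is either a distance at least $D$ from the relevant anchor, or has an action at most $2p$ and is a distance $\gtrsim1$ from it. Its value is then negative and bounded away from zero, so it plays no role. All margins below are independent of the controls, of $n$ and of $c$. The stages after the first are translates of one another, so one margin works throughout in Lemma~\ref{lem:open}.

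\step{Signs in the core.} At anchor zero, the best core message has positive value and all messages outside the core have negative value. As $c\to0$, the excess of core message $j$ therefore converges, uniformly, to $\int_{\theta_{j-1}}^{\theta_j}g(y_j,\theta)f(\theta)\,d\theta$. This is positive for $y_j<\bar y_j$ and negative for $y_j>\bar y_j$.

\step{Signs in a relay.} Consider a relay message $(y,s)$ other than the leader. It is at least as good as its predecessor exactly when $\beta\ge\chi(\theta)$, for a curve $\chi$ that lies between their reports because $\xi$ is small. Near this curve and for $\theta\le p+2p^2$, the two messages strictly beat all others. Indeed, their values are $V(p,\theta)+O(\Delta^2)$. Fillers are worse by an amount $\gtrsim p^2$, and core and ladder messages are worse by (d). The other messages of this relay have more distant reports and nearly the same action. The covers of other relays do not reach these anchors, so their values are at most $O(p^2)$.

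At control $0$, the action exceeds the predecessor's by $\xi$, so $\chi$ is strictly decreasing. Points of the cell with $\theta\le y$ have $\beta\ge\chi(y)$. The cell also contains a disc just above $(p+p^2,\chi(p+p^2))$, so it opens above $y$. At control $1$, $\chi$ is strictly increasing, and a disc just above $(p/2,\chi(p/2))$ shows that the cell opens below $y$.

\step{Signs in a ladder.} For anchors in $[r^\circ,r^\dagger]$, the best value among relay messages and fillers is $V(p,\theta)+O(\Delta^2)$. First replace it by $V(p,\theta)$, and give rung $k-1$ its nominal action. Let rung $k\ge1$ have action $y=z_k\pm\delta_k$.

Rung $k-1$ ties with the relay along the increasing curve $\beta=\zeta_{k-1}+\lambda(G(z_{k-1},\theta))$. Near $(z_k,\beta_k)$, the advantage of rung $k$ over the relay strictly increases along this curve. At $(z_k,\beta_k)$ it has the sign of $y-z_k$. It therefore vanishes at a nearby point $(\theta^*,\beta^*)$, with $\theta^*$ and $y$ on opposite sides of $z_k$.

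Every other type with $\beta\le\beta^*$ strictly prefers another message to rung $k$: the relay if $\theta\le\theta^*$, and rung $k-1$ if $\theta\ge\theta^*$. Types $(\theta^*,\beta)$ with $\beta$ slightly above $\beta^*$ strictly prefer rung $k$ to everything else. By \eqref{eq:approx}, only anchors above $\zeta_k-D>r^\circ$ need be considered. Compactness now shows that the cell opens above $y$ if $y=z_k-\delta_k$, and below $y$ if $y=z_k+\delta_k$. The inequalities involved are strict on compact sets, so they survive when $\delta_{k-1}$ and $\Delta$ are small relative to $\delta_k$.

For rung $0$, the excess is nonpositive at action $1$. At action $1-\delta_0$, the first anchor at which it beats the relay is strictly decreasing in $\theta$. The lowest point of its cell thus has $\theta=1$, and the cell opens above its action.

\step{Signs in a bridge at control $0$.} A filler has action $0$, so its excess is nonnegative. The leader $m=(p,s)$ has a cover that starts at $\ell_I$. Let $\beta^*$ be the smaller of $s$ and the lowest anchor of a point in its cell with $\theta\le p$; if there is no such point, let $\beta^*=s$. By \eqref{eq:approx}, $v_m(p,\beta^*)\ge-p^3$, and hence $\beta^*\ge\ell_I-O(p^{3/2})$.

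At type $(p+p^2,\beta^*)$ the leader beats every rival by a fixed margin. It beats $H$ by (c). It beats the rest of its relay because $\beta^*\le s$ and $\xi$ is small. If $\beta^*=s$, it beats the fillers because it is free and has a higher action. If $\beta^*<s$, it is at least as good as each filler at some $(\theta,\beta^*)$ with $\theta\le p$. Its action is higher by an amount $\gtrsim p^2$, so it is better by an amount $\gtrsim p^4$ in state $p+p^2$. The cell therefore contains a neighborhood of $(p+p^2,\beta^*)$ of fixed size, and so opens above $p$.

\step{Signs in a bridge at control $1$.} Let $m=(y,s)$ be a filler or the leader. Its cover starts at some $\ell_i$ with $i<I$ and contains that block, and $y=p-O(p^2)$.

First, its cell has no point with $\theta\ge y$ and $\beta\le\ell_i+p^2$. At such a point $V(y,\theta)=w(y)+O(p\theta)$. So $v_m\le O(p\theta)$, and \eqref{eq:approx} gives $\beta\ge\ell_i-O(\sqrt p\,\theta)$. The action of $O$ is bounded away from zero. Hence (b) gives, for a constant $\mu'>0$,
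\[
v_O-v_m\ge\mu p+\mu'(\theta-y)-O(\sqrt p\,\theta)>0
\]
when $p$ is small, a contradiction.

Next let $\beta^\circ=\ell_i+p^2/2$. Then $v_m(0,\beta^\circ)\gtrsim p^{5/2}$. At this type, $H$ has value at most $O(p^3)$ by (a), and fillers of other blocks have value at most $0$. Fillers of the same block are weakly worse throughout the block by \eqref{eq:nest}. Only the new relay remains.

If $m$ is the leader, it beats the rest of the relay at $(0,\beta^\circ)$ by a fixed margin, since $\beta^\circ<s$. If $m$ is a filler, every message of the relay has a higher action and a higher report. Should one of them be at least as good as $m$ at $(y/2,\beta^\circ)$, then \eqref{eq:sc} and the first part of this step leave no point with $\theta\ge y$ in the cell, and the excess is nonpositive. Otherwise $m$ beats them all at $(0,\beta^\circ)$ by an amount $\gtrsim p^3$. In that case, as for the leader, the cell contains a disc of fixed size near $(0,\beta^\circ)$ and opens below $y$.

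\step{Passing to an equilibrium.} Two slots can hold the same message only if both are fillers, and then the last hypothesis of Lemma~\ref{lem:fix} is satisfied. For fixed small $c$ and each large $n$, that lemma gives a menu in which all excesses vanish. Along a subsequence these closed sets converge, in the Kuratowski sense, to a menu. The values converge, since optimal reports stay within $D$ of the anchor. The choices converge wherever the limiting choice is unique, which is almost everywhere. Property (ii) of Lemma~\ref{lem:menu} follows by dominated convergence, and property (i) follows from \eqref{eq:approx}.

For property (iii), note that the core and ladder reports are all distinct. By the choice of $\pi_1$, no core report lies between $\ell_0$ and $r^\circ$ when $p$ is small. The fixed relay grids avoid the core and ladder reports. So two messages can share a report in only two ways. Both actions may be at most $2p$, and then (iii) holds because $V_1>0$ there. Or else $w(1)=0$, $V_2(1,0)>w'(0)$, and a rung with action $y'\ge1-\delta_0$ shares its report with an action $y\le2p$. Then $w(y')\ge0$, and for $y>0$,
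\[
V(y',y)\ge\int_0^yV_2(y',\theta)\,d\theta>V(y,y).
\]

Lemma~\ref{lem:menu} now gives an equilibrium. As $c\to0$, $\beta\to0$ in probability. With probability tending to one, the sender thus chooses the core message of the interval that contains $\theta$, and $|Y-\theta|\le1/N$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:sigma}}]
Set $s=r-b_0$, $\eps=\sigma$, $\beta=\eps x$ and $\Phi=c\phi$. The preceding proof uses only the curvature bounds on $\Phi$, the estimate \eqref{eq:tail}, and the convergence $\beta\to0$. All three hold.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cost}}]
Fix an equilibrium, with sender value $u$, and an anchor $\beta$. Let $e(\beta)=\sup_\theta|Y(\theta,\beta)-\theta|$. By \eqref{eq:sc}, $Y(\cdot,\beta)$ is a nondecreasing map into $[0,1]$, so
\begin{equation}\label{eq:sup}
e(\beta)^3\le3\int_0^1(Y(\theta,\beta)-\theta)^2\,d\theta .
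\end{equation}
The envelope formula \citep{MS02} gives $u(\theta,\beta)=u(0,\beta)+\int_0^\theta V_2(Y(t,\beta),t)\,dt$. Since $\Gamma'(t)=V_1(t,t)$,
\[
u(\theta,\beta)=u(0,\beta)+V(\theta,\theta)-\Gamma(\theta)+O(e(\beta)).
\]
On one hand, $u(0,\beta)\le w(Y(0,\beta))\lesssim e(\beta)$. On the other, let $y$ be the action that follows the free report $s=\beta$. Then $u(y,\beta)\ge V(y,y)$, so $u(0,\beta)\ge\Gamma(y)-O(e(\beta))\ge-O(e(\beta))$. As $\Phi(S-\beta)=V(Y,\theta)-u$, it follows that
\begin{equation}\label{eq:costerr}
\sup_\theta\big|\Phi(S(\theta,\beta)-\beta)-\Gamma(\theta)\big|\lesssim e(\beta).
\end{equation}
On any compact interval $B_0$ of possible values of $b$, the density of $(\theta,b)$ is bounded above and away from zero. Hence \eqref{eq:sup} gives $\int_{B_0}e(\eps b)^3\,db\lesssim L\to0$. So $e(\beta)\to0$ in probability. It is bounded, and \eqref{eq:costerr} completes the proof.
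\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rate}}]
\emph{Lower bound.} We may assume $L\le\eps^2\log(1/\eps)$. Fix three disjoint nondegenerate compact intervals of possible values of $b$. Averaging over each gives anchors $\beta_1<\beta_2<\beta_3$ with $|\beta_i|\lesssim\eps$, $\beta_{i+1}-\beta_i\asymp\eps$, and
\begin{equation}\label{eq:three}
\sum_{i=1}^3\int_0^1(Y(\theta,\beta_i)-\theta)^2\,d\theta\lesssim L .
\end{equation}
By \eqref{eq:sup}, $e(\beta_i)=o(\sqrt\eps)$. Since $\Gamma(\theta)\asymp\theta$, \eqref{eq:costerr} gives $|S(\theta,\beta_i)|\asymp\sqrt\theta$ for all $\theta\ge\sqrt\eps$. For $i=1,2$, the envelope formula in the anchor gives
\[
F_i(\theta):=u(\theta,\beta_{i+1})-u(\theta,\beta_i)=\int_{\beta_i}^{\beta_{i+1}}\Phi'(S(\theta,\beta)-\beta)\,d\beta .
\]
The report $S$ is nondecreasing in $\beta$. Thus $|F_i(\theta)|\lesssim\eps\sqrt\theta$ for $\theta\ge\sqrt\eps$. Moreover, $F_2(\theta)\gtrsim\eps\sqrt\theta$ if $S(\theta,\beta_2)>0$, and $-F_1(\theta)\gtrsim\eps\sqrt\theta$ if $S(\theta,\beta_2)<0$. So there is a constant $Q>1$ such that, whenever $\sqrt\eps\le\tau\le1/Q$,
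\[
\max_i|F_i(Q\tau)-F_i(\tau)|\gtrsim\eps\sqrt\tau .
\]
The envelope formula in the state gives $|F_i'(\theta)|\lesssim|Y(\theta,\beta_{i+1})-Y(\theta,\beta_i)|$ almost everywhere. By the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^3\int_\tau^{Q\tau}(Y(\theta,\beta_i)-\theta)^2\,d\theta\gtrsim\eps^2 .
\]
The number of disjoint intervals of this kind in $[\sqrt\eps,1]$ is $\asymp\log(1/\eps)$. Summing over them and using \eqref{eq:three} gives $L\gtrsim\eps^2\log(1/\eps)$.

\step{Upper bound.} Under Assumption~\ref{ass:bdd}, $|\beta|\lesssim\eps$. Choose a small constant $\nu>0$, and then a small constant $\alpha>0$. Put
\[
N=\lfloor\alpha/\eps\rfloor,\qquad\theta_j=(j/N)^{2/3},\qquad d_j=\theta_j-\theta_{j-1}\asymp N^{-2/3}j^{-1/3}.
\]
Use a design consisting of a core only. The action $y_j$ moves upward through $[\theta_{j-1}+\nu d_j,\theta_j-\nu d_j]$, and reports are given by \eqref{eq:core} with $\pi_1=0$.

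Then $s_{j+1}^2\gtrsim y_{j+1}-y_1\ge\nu\theta_j$ and $s_{j+1}^2-s_j^2\lesssim y_{j+1}-y_j$. The difference in value between messages $j+1$ and $j$ vanishes at $(\theta_j,0)$. Its slope in $\theta$ is $\gtrsim y_{j+1}-y_j$, and its slope in $\beta$ is at most $\overline\kappa(s_{j+1}-s_j)$. At any possible anchor, the indifferent state therefore differs from $\theta_j$ by
\[
O\big(\eps/\sqrt{\nu\theta_j}\big)=O\big(\alpha d_j/\sqrt\nu\big).
\]
For small $\alpha$ this is below $\nu\min\{d_j,d_{j+1}\}$. So at each anchor, message $j$ is chosen on an interval of states whose ends are within $\nu d_j$ of $\theta_{j-1}$ and $\theta_j$.

At the lowest value of $y_j$, the positive part of the excess is $\gtrsim d_j^2$ and the negative part is $\lesssim\nu^2d_j^2$. The excess is thus positive for small $\nu$. Likewise it is negative at the highest value. Lemma~\ref{lem:fix} gives a finite menu with distinct reports and zero excesses. Its first message covers every possible anchor, since $s_1=0$ and $w(y_1)\gtrsim\nu N^{-2/3}$, which is much larger than $\eps^2$. By Lemma~\ref{lem:menu} the menu yields an equilibrium, and
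\[
L\lesssim\sum_{j=1}^Nd_j^3\asymp N^{-2}\log N\asymp c\log(1/c).\qedhere
\]
\end{proof}

\end{document}
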